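# Persistent laminations from crossing circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that twisting any knot along any non-nugatory crossing circle gives knots which, with at most three consecutive exceptions, are both persistently laminar and persistently foliar. In each case a single lamination in the exterior extends to a co-oriented taut foliation of every non-trivial surgery. For band sums with a non-trivial band there are no exceptions. The conclusion therefore holds for all non-trivial ribbon knots of fusion number one, and for every knot containing one of a large family of tangles, the simplest of which is Brittenham's.

## §0 Introduction

One lamination in the exterior of a knot can control all of its Dehn surgeries. If the lamination is *persistent*, meaning that it stays essential under every non-trivial filling, then each surgered manifold is covered by $\mathbb R^3$ [GO]. Brittenham [Br1] found that a small piece of a knot can force such a lamination to exist: every knot containing the tangle $1/3+(-1/3)$ has one. He built more examples in [Br2], and Wu [Wu, Theorem 8.5] extended the result to many sums of two rational tangles.

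Delman and Roberts call a knot *persistently foliar* if every non-meridional slope is the boundary slope of a co-oriented taut foliation of its exterior. They conjecture that this fails only for knots with an L-space surgery or a reducible surgery [DR1]. They prove persistence for connected sums of fibered knots [DR1], and for knots with a minimal genus Seifert surface obtained by plumbing on an unknotted band with at least two full twists [DR2] (compare [Wu, Corollary 6.9]). They have also announced the conjecture for alternating and Montesinos knots. Santoro [Sa] treats a large class of diagrams, and Lyu [Ly] treats $(1,1)$-knots. Each of these results starts from a diagram, a fibration or a Seifert surface of a special form.

In this paper the knot is arbitrary. We choose two oppositely oriented strands, in any non-nugatory way, and twist them. We show that *all but at most three consecutive knots in the resulting family have a persistent lamination and are persistently foliar*. If splicing the two strands gives a split link, there are no exceptions. Thus *every band sum with a non-trivial band has both properties*. Brittenham's knots are band sums of a very particular kind.

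The obstructions in the Delman–Roberts conjecture were already known to vanish for band sums. Baker and Motegi showed that they are not L-space knots [BM1], and Taylor showed that they have no reducible surgeries [Ta]. Baker and Motegi also showed that the L-space knots in a twist family of linking number zero lie among three consecutive members [BM2]. For crossing circles, our theorem supplies the foliations that their result suggests.

We begin, as Gabai [Ga4] and Scharlemann–Thompson [ST] did, with a sutured manifold hierarchy that avoids the crossing circle. The new step is to extract from the crossing disk a rectangle transverse to a foliation, whose two sides each coil more than once around the knot. Shearing along it is a foliated version of Roberts' construction with product disks [Ro]. It produces two meridional cusps, the source of persistence in [DR1] and [DR2].

## §1 The lamination

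A *crossing circle* for a knot $K\subset S^3$ is the boundary $c$ of a disk which $K$ crosses twice, in opposite directions. It is *nugatory* if it also bounds a disk missing $K$. Putting $n$ full twists into the two strands gives a knot $K_n$, with exterior $X_n$. Splicing the strands along an arc in the disk gives a two-component link $L$, the *resolution*. We write $\chi(K)$ and $\chi(L)$ for the largest Euler characteristic of a Seifert surface without closed components.

Call a non-empty lamination in the interior of a knot exterior $X$ *persistently foliar* if, for every non-meridional slope $r$, rational or not, it is a sublamination of a co-oriented taut foliation that meets $\partial X$ transversely in parallel curves of slope $r$. The knot is then persistently foliar. Capping off with disks shows that the lamination is also persistent.

**Theorem.** *Let $c$ be a non-nugatory crossing circle for a knot $K$ in $S^3$.*

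*(a) There is an integer $m$ such that $X_n$ contains a persistently foliar lamination whenever $|n-m|\ge 2$. If some $K_j$ has smaller genus than another member of the family, one may take $m=j$.*

*(b) If $L$ is split, or if $\chi(L)>\chi(K)+1$, then $X_n$ contains a persistently foliar lamination for every $n$.*

Our foliations and laminations are co-oriented, transverse to the boundary, and of class $C^0$; their leaves can be smoothed [Ca]. A foliation is *taut* if every leaf meets a closed transversal, as every non-compact leaf does. We use the following standard properties of taut foliations without sphere leaves [GO], [Th], [Ga1]. The manifold is irreducible, leaves are $\pi_1$-injective, closed transversals are homotopically non-trivial, sublaminations are essential, and compact leaves minimize the Thurston norm.

A *closed* leaf is a compact leaf without boundary. Closed surfaces in $S^3$ separate, so a taut foliation of a submanifold of $S^3$ has no closed leaves.

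**Lemma 1.** *There is a Seifert surface $F$ for $K$ inside a solid torus $U\subset S^3$, which has a meridian disk isotopic to the crossing disk, with the following properties. The manifold $Y=U\setminus\operatorname{int}N(K)$ is irreducible, $T=\partial U$ is incompressible in $Y$, and $F$ is incompressible and norm minimizing in $Y$. Every torus in $Y\setminus F$ separating $T$ from $\partial N(K)$ is parallel to $T$.*

**Proof:** The exterior $Y_0$ of $K\cup c$ is irreducible, since $c$ is not nugatory. So a torus separating its two boundary components is incompressible. Let $F$ have least genus among Seifert surfaces for $K$ in $Y_0$. By Haken finiteness there is a maximal family of disjoint, non-parallel tori which separate the boundary components and miss $F$. These tori are nested. Let $T$ be the one nearest to $K$, and let $U$ be the side of $T$ in $S^3$ containing $K$.

Isotope the crossing disk to meet $T$ minimally. Each curve of intersection is essential in the twice-punctured disk. It misses $F$, so it has linking number zero with $K$, and is therefore parallel to $c$. The innermost curve bounds a crossing disk that compresses $T$ in $U$. Hence $U$ is a solid torus with this meridian disk.

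Finally, any surface in the class of $F$ can be tubed along $\partial Y$ into a Seifert surface together with closed surfaces, without increasing its norm. So $F$ is norm minimizing. ∎

Let $\sigma$ be the meridian of $U$, and let $V=S^3\setminus\operatorname{int}U$. This is the exterior of a possibly trivial knot. We have $X_n=Y\cup_TV$, with the longitude of $V$ glued to a slope $\lambda_n=\lambda_0+n\sigma$. The $\lambda_n$ are exactly the slopes at distance one from $\sigma$.

Lemma 1 verifies the hypotheses of [Ga2, Theorem 1.8]. The first step of its proof, reproduced in [Ni, §2], gives a sequence of taut sutured manifold decompositions which starts with $F$ and avoids $T$. It ends with a product sutured manifold together with a collar of $T$. Spinning the decomposing surfaces as in [Ga1, Theorem 5.1] (see also [Ga3, 4.16 and 4.17]) gives the form of the theorem that we need.

**Gabai's theorem.** *There are a slope $s$ on $T$ and a nowhere dense lamination $\mathcal L\subset Y\setminus T$ with the following properties.*

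*(1) $F$ is a leaf, and $\mathcal L$ is transverse to a fibration of $\partial N(K)$ by meridians.*

*(2) Every completed complementary region of $\mathcal L$ is a product, except for one region $\widehat H$. This is the union of a collar $H$ of $T$ and a product $E\times I$. They are glued along $2k\ge2$ components of $\partial E\times I$, the sutures, which are parallel annuli of slope $s$ in $\partial H\setminus T$. The rest of $\partial H\setminus T$ lies in leaves.*

*(3) For each rational slope $r\ne s$, $\mathcal L$ extends to a taut foliation of $Y$ which is transverse to the meridians in (1) and meets $T$ in parallel circles of slope $r$.*

By [Ga3, Theorem 3.1], $V$ has a taut foliation meeting $\partial V$ in parallel longitudes; if $V$ is a solid torus we use disks. So whenever $\lambda_n\ne s$, the lamination $\mathcal L$ extends to a taut foliation $\mathcal F_n$ of $X_n$. It has $F$ as a leaf and $\sigma$ as a closed transversal. Hence

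$$\lambda_n\ne s\quad\Longrightarrow\quad g(K_n)=g(F)\ \text{ and }\ \sigma\neq 1\text{ in }\pi_1(X_n).\tag{$*$}$$

## §2 The rectangle

Let $\mathcal F$ be a foliation of a knot exterior $X$ which has no closed leaves and no meridian among its boundary leaves. Let $Q=[0,1]\times[0,1]$ be an embedded rectangle transverse to $\mathcal F$, meeting $\partial X$ exactly in its vertical sides $\tau_0,\tau_1$. Suppose its horizontal segments lie in leaves, and its *height* $t$ increases along the co-orientation. We call $Q$ *coiled* if the following hold.

(i) The sides $\tau_0,\tau_1$ lie in disjoint meridional annuli $N_0,N_1\subset\partial X$, each foliated by spanning arcs.

(ii) One face of $Q$ can be called *positive* so that, in each $N_i$, some leaf leaves an interior point of $\tau_i$ on the positive face and next meets $\tau_i$ at a lower interior point.

(iii) The positively transverse meridians at the two ends of a horizontal segment of $Q$, joined by that segment, are different elements of $\pi_1(X)$.

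For an increasing homeomorphism $h$ of $[0,1]$, we *shear along $Q$ by $h$* by cutting along $Q$ and regluing. A leaf arriving on the negative face at height $t$ now continues from the positive face at height $h(t)$. Since $h$ is isotopic to the identity, this gives another foliation of $X$. Every leaf affected meets $\partial X$, so no closed leaf is created.

**Proposition 1.** *Either $s=\sigma$, or $s=\lambda_m$ for some $m$. In the first case every $X_n$ has a foliation with a coiled rectangle. In the second case this is true whenever $|n-m|\ge2$.*

Let $D$ be the pair of pants in which a meridian disk of $U$ meets $Y$. Its boundary consists of $\sigma$ and two meridians $\mu_0,\mu_1$, which we take from the fibration in (1). We first remove trivial circles from $D$ in the usual way.

**Lemma 2.** *Let $\mathcal L'$ be a nowhere dense sublamination of a taut foliation of a compact 3-manifold. Let $D$ be an embedded pair of pants transverse to $\mathcal L'$, with homotopically non-trivial boundary curves. Then $D$ can be changed in its interior so that no leaf of $\mathcal L'\cap D$ bounds a disk in $D$.*

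**Proof:** Call a leaf of $\mathcal L'\cap D$ trivial if it bounds a disk in $D$. It then bounds a disk in its leaf of $\mathcal L'$, so nearby leaves are trivial by Reeb stability. By Poincaré–Bendixson, a limit of trivial circles is trivial. Hence there are finitely many outermost trivial circles $\gamma_j$.

Let $\delta_j$ be the disk bounded by $\gamma_j$ in its leaf. No leaves accumulate on $\delta_j$ from the side toward which $D$ continues outward. For all $j$ at once, replace the subdisk of $D$ bounded by $\gamma_j$ with a copy of $\delta_j$ pushed off to that side. When $\delta_i\subset\delta_j$, push $\delta_i$ farther. Every circle of $\delta_j\cap D$ is null-homotopic, hence trivial, so the $\delta_j$ miss the part of $D$ that is kept. The new surface is embedded and has no trivial circles. ∎

After this change, orient the leaves in $D$. Since $K$ crosses the disk in opposite directions, they enter through one $\mu_i$ and exit through the other. The surface $F$ meets $D$ in a 1-manifold containing an arc from $\mu_0$ to $\mu_1$. So every closed leaf in $D$ is parallel to the third boundary curve.

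In a product region $E\times I$, we call the two components of $E\times\partial I$ the *floor* and the *ceiling*. A *product disk* has one side on each of them and two vertical sides; we allow one vertical side to be replaced by an end. After a small isotopy, $D$ is a union of $I$-fibers near the lamination. Its pieces are then vertical outside a compact part of the complementary regions.

We use two standard facts about surfaces in products (see [Wa, §3]). Disjoint product disks of this kind can be made simultaneously vertical. A connected incompressible surface meeting $\partial E\times I$ in fibers is isotopic to a vertical surface, or is parallel into $E\times\partial I$, or can be boundary-compressed toward the floor or ceiling.

### Proof of Proposition 1 when $s=\sigma$

Fix any $n$. By (2), some curve of slope $\sigma$ on $\partial H$ lies in a leaf, and we take it as the third boundary curve of $D$. Split $\mathcal F_n$ open along countably many leaves, including $F$. This gives a nowhere dense lamination $\mathcal L'$ of $X_n$ whose complementary regions are all products. By $(*)$ we may apply Lemma 2. Then cut $D$ down so that its third boundary curve $c'$ is the closed leaf nearest to $\mu_0\cup\mu_1$.

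The holonomy of $c'$ has no other fixed point on the lamination near $c'$. So the leaves approaching $c'$ all do so in forward time, or all in backward time. By Poincaré–Bendixson, every other leaf is either an arc from $\mu_0$ to $\mu_1$ or a ray spiraling to $c'$. All the rays start on the same meridian, say $\mu_0$.

The arcs form an open and closed subset of the leaves, and they are mutually parallel. They lie in a rectangle $Q_0\subset D$ whose top and bottom edges are two such arcs, $a_-$ and $a_+$. If there are rays, they lie in a spiraling strip $Q_0'$ whose top and bottom edges are rays $\rho_-$ and $\rho_+$, possibly equal.

Cut $D$ along $\mathcal L'$. The pieces in $Q_0$ and $Q_0'$ are product disks, and we make them vertical. There is exactly one other piece $Z$.

- If there are no rays, $Z$ is an annulus. One boundary curve is $c'$. The other consists of the floor arc $a_-$, the ceiling arc $a_+$, and two vertical sides.
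- If there are rays, $Z$ is a disk with floor arcs $a_-,\rho_-$, ceiling arcs $a_+,\rho_+$, three vertical sides, and one end.

Cut the region containing $Z$ along the other pieces, to get a product $E\times[0,1]$. The surface $Z$ is incompressible, and is neither vertical nor parallel into the floor or ceiling. So it boundary-compresses, say toward the floor; the other case is symmetric. What remains consists of product disks, which we make vertical, and perhaps an annulus missing the vertical boundary.

Thus the floor arcs of $Z$ arise from the projections of its ceiling arcs by one band move, which may involve a closed curve. Since $Z$ is two-sided, both ends of the band are attached to the same face of $D$. Call this face negative, and push the floor arcs slightly toward it, tapering the push to zero along the end of $Z$.

For a suitable product structure, the floor and ceiling arcs now have disjoint projections, except that $\rho_-$ and $\rho_+$ coincide far out. At each vertical side of $Z$, the floor arc ends just on the negative side of the ceiling arc.

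Foliate all the product regions by their levels, and put

$$Q=Q_0\cup\big(a_-\times[0,\tfrac34]\big)\cup\big(a_+\times[\tfrac14,1]\big).$$

The foliation has no closed leaves and is transverse to the meridians. The rectangle $Q$ is embedded, and (i) holds for thin annuli about $\mu_0,\mu_1$. At $\mu_1$, a short leaf segment at any level between $\frac14$ and $\frac34$ runs from the positive face of the top of $Q$ to the bottom of $Q$. If there are no rays, the same is true at $\mu_0$, and (ii) holds.

If there are rays, consider the strip

$$Q'=Q_0'\cup\big(\rho_-\times[0,\tfrac13]\big)\cup\big(\rho_+\times[\tfrac23,1]\big).$$

It is embedded and disjoint from $Q$. At $\mu_0$, short leaf segments run from the top of $Q$ to the bottom of $Q'$, and from the top of $Q'$ to the bottom of $Q$. Each leaves a positive face and arrives at a negative one. Shear along $Q'$ so as to join a segment of the first kind to one of the second.

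Near $c'$, successive turns of $Q'$ are disjoint strips in a transverse annulus, and their heights tend to zero. The regluing map therefore extends continuously by the identity over $c'$, and we again get a foliation. It has no closed leaves, since every leaf affected meets $\partial X_n$. The annulus $N_0$ is still foliated by spanning arcs, because each of its old leaves meets $Q'$ at most once. Now (ii) holds.

In either case, the two meridians in (iii) differ by $c'$, which is freely homotopic to $\sigma$. So (iii) follows from $(*)$. ∎

### A model foliation

The other case, and §3, use the following foliation. Let $A=[-1,1]\times\mathbb R/\mathbb Z$ have coordinates $(u,\theta)$, and let $I=[-\infty,\infty]$ have coordinate $v$. The *core* of $A\times I$ is the circle $u=v=0$.

Let $S$ be the strip $[-1,1]\times\mathbb R$ in the $(u,v)$-plane, with the origin removed. Choose a smooth map $\varphi:S\to\mathbb R/\mathbb Z$ which vanishes outside the cone $|v|\le u$. Inside the cone, let it be a non-decreasing function of $v/u$ making one full turn. Put $f=v+\varphi$. For real $q\ne0$, the equation

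$$df=q\,d\theta$$

defines a foliation of $A\times I$ minus the core. Its leaves spiral onto the two leaves $v=\pm\infty$. On each side $u=\pm1$ it is transverse to the $I$-fibers, and it becomes $dv=q\,d\theta$ after reparametrizing $v$.

The foliation meets a thin tube about the core in parallel curves which wind $q$ times around the core for each turn in $\theta$. Taking $f=v$ instead gives meridians of the core. So *every slope on the tube occurs, except the horizontal one*.

### Proof of Proposition 1 when $s\ne\sigma$

Let $M$ be the filling of $Y$ along $\sigma$, with core $c^*$. By (3), $\mathcal L$ lies in a taut foliation of $M$. Replace $F$ by two parallel copies and apply Lemma 2 in $Y$. The surface $D$ caps off to an annulus $\widehat D\subset M$ meeting $c^*$ once.

A closed leaf in $D$ would bound a disk in $\widehat D$, and hence in its leaf of $\mathcal L$. This would make $\sigma$ null-homotopic in $Y$, which is impossible. So all leaves in $D$ are arcs from $\mu_0$ to $\mu_1$. They lie in a rectangle $Q_0$ as before. The rest of $\widehat D$ is a product disk $Z$ in the filled region $G\cup(E\times I)$, where $G$ is the solid torus obtained by filling $H$.

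We claim that $k=1$ and $\Delta(s,\sigma)=1$. The filled region is irreducible, and its floor and ceiling are incompressible. The sutures are incompressible too, since their boundary curves are essential in $Y$ and therefore in their leaves. So a copy of $Z$ can be isotoped, fixing its vertical sides, to meet the sutures only in arcs running from floor to ceiling. Each of its pieces in $G$ then crosses the sutures twice. Since $Z$ has intersection number $\pm1$ with $c^*$, some piece is a meridian disk of $G$. Hence $2k\Delta(s,\sigma)\le2$, proving the claim.

It follows that $s=\lambda_m$ for some $m$. It also follows that the filled region is a product $\widehat E\times I$, in which $c^*$ is isotopic to a horizontal simple closed curve $e$ with horizontal slope $s$.

Make all pieces of $\widehat D$ vertical, with $Z=z\times I$. The projection of $c^*$ crosses the arc $z$ once and misses the arcs of the other pieces. By the bigon criterion we may isotope $e$ to do the same, and then move $c^*$ to $e$.

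A regular neighborhood of $e\cup z$ in $\widehat E$ is an annulus $A$ missing the other arcs. Choose coordinates in which $c^*$ is the core of $A\times I$ and $z=\{\theta=0\}$. The annulus $A$ meets $\partial\widehat E$ in two short arcs about the ends of $z$.

Now suppose that $w=|n-m|\ge2$. We obtain $X_n$ from $M$ by replacing a thin tube about $c^*$ with $V$, whose longitude has slope $s\pm w\sigma$. Reversing $\theta$ if necessary, this is the slope of the model with $q=w$.

Use that model on $A\times I$, the foliation of §1 on $V$, and product foliations on the remaining regions. The frontier of $A$ in $\widehat E$ consists of two arcs, so there is no holonomy to match. The resulting foliation of $X_n$ has no closed leaves and is transverse to the meridians.

It remains to extend $Q_0$ into $A\times I$ from both ends. On the left half of $S$, regard $f=v$ as real-valued. Continuing it above the origin gives a branch $f^+$, and continuing it below gives a branch $f^-$. On the right half, $f^-=f^++1$. Let $\epsilon(y)\ge0$ be a small, slowly varying function which is positive for $y\le2$ and zero for large $y$. Define two families of arcs in $S$.

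- For $y\ge0$, the arc $\alpha_y$ passes above the origin and joins the points of the two sides where $f^+=y+\epsilon(y)$.
- For $y\le\frac32$, the arc $\beta_y$ passes below the origin and joins the points of the two sides where $f^-=y$.

Make each arc from two straight segments meeting on $u=0$, at a height which increases with $y$ and equals $y$ when $|y|$ is large. The arcs in each family are disjoint, and we take the tube thin enough to miss them. Lift them into leaves by

$$\theta=(f^+-y)/w\ \text{ on }\alpha_y,\qquad\theta=(f^--y)/w\ \text{ on }\beta_y.$$

For large $|y|$ the lifts lie in $Z$. So the two families sweep out rectangles attached to the two horizontal edges of $Q_0$. Let $Q$ be the union of all three. The $\alpha_y$ form its bottom part and the $\beta_y$ its top part.

To see that $Q$ is embedded, suppose $\alpha_y$ meets $\beta_{y'}$ in $S$. If they meet in the left half, then $y+\epsilon(y)\le y'$, and the $\theta$-coordinates of their lifts differ by $(y'-y)/w$. If they meet in the right half, then $y+\epsilon(y)\le y'-1$, and the difference is $(y'-1-y)/w$. In both cases the difference is positive and at most $3/(2w)<1$. So the lifts are disjoint. This is where we need $w\ge2$.

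On $\partial X_n$, the lifts of the $\beta_y$ end at $\theta=0$, and those of the $\alpha_y$ end at $\theta=\epsilon(y)/w$. For $0<y<\frac12$, a short leaf segment on the left side runs from $\beta_y$ to $\alpha_y$. One on the right side runs from $\beta_{y+1}$ to $\alpha_y$. Both run in the direction of increasing $\theta$. This gives (i) and (ii).

Finally, $Q_0$ and the part of $Z$ outside the tube form a pair of pants with third boundary curve $\sigma$. So (iii) follows from $(*)$. ∎

## §3 Persistence

**Proposition 2.** *If a knot exterior $X$ has a foliation $\mathcal F$ with a coiled rectangle $Q$, then $X$ contains a persistently foliar lamination.*

**Proof:** There are four steps.

(1) *Shearing produces two Reeb annuli on $\partial X$.*

By (i) and (ii), each $\tau_i$ spirals more than once around $N_i$. Let $g_i(t)$ be the height on $\tau_i$ exactly one turn above $t$. This defines an increasing homeomorphism $g_i:[0,b_i]\to[d_i,1]$, with $0<b_i,d_i<1$. The leaf leaving the positive face at height $g_i(t)$ next meets $\tau_i$ on the negative face at height $t$.

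Choose $h$ whose graph climbs steeply from $(0,0)$ to a point near $(0,1)$, and then runs almost horizontally to $(1,1)$. Arrange that it meets the graph of each $g_i$ exactly twice. For example, on the steep part take $h(t)=g_0(t)+g_1(t)-d_0-d_1+Ct$ with $C>0$, and treat the flat part symmetrically. Let $\mathcal G$ be the result of shearing by $h$.

The return map in $N_i$ is $g_i^{-1}h$. It has two fixed points and moves the points between them upward. So $N_i$ contains exactly two closed leaves, both meridians. They bound an annulus $B_i$ whose holonomy around the positive meridian moves all interior points upward. In particular, the holonomies of $B_0$ and $B_1$ are conjugate.

There are no other closed leaves on $\partial X$. The oriented boundary of a leaf of $\mathcal F$ crosses $Q$ in opposite directions at the two ends of a horizontal segment. Hence the closed leaves in $N_0$ and those in $N_1$ are oppositely oriented. The two annuli between $B_0$ and $B_1$ are therefore Reeb annuli.

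(2) *The foliation $\mathcal G$ extends over an integer surgery.*

Cap each Reeb annulus with half of a Reeb component, whose remaining boundary is an annular leaf. Between these two annular leaves insert $B_0\times[0,1]$, with the product of the foliation of $B_0$ and the interval. Glue its ends to $B_0$ and $B_1$, using the conjugacy.

Altogether we have attached a solid torus in which the meridian $\mu$ of the knot is a longitude. Let $\mathcal G^*$ be the resulting foliation of the closed manifold. The core $K^*$ of the solid torus can be taken in one of the two annular leaves. The framing it receives from that leaf is $\mu$.

(3) *The foliation $\mathcal G^*$ has no torus leaf.*

Since $\mathcal G$ has no closed leaves, a torus leaf would meet $\partial X$ in meridians. Meridians are non-trivial in $\pi_1(X)$, so they would cut it into annuli. Thus $\mathcal G$ would have an annular leaf $\Sigma$.

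One boundary curve of $\Sigma$ lies in some $N_i$ and crosses $Q$. So $\Sigma$ contains an arc parallel to a horizontal segment of $Q$, running to the other annulus $N_{1-i}$. This arc must end on the other boundary curve of $\Sigma$. The two boundary curves of an annulus, joined by any spanning arc, are homotopic. This contradicts (iii).

(4) *Opening up one leaf gives the lamination.*

Let $P$ be the leaf of $\mathcal G^*$ containing $K^*$. Replace it with a product $P\times I$, and let $\Lambda$ be the complement of $P\times\operatorname{int}I$. Put $K^*$ in the middle level and identify its exterior with $X$. Then $\Lambda$ lies in the interior of $X$, and the horizontal slope on $\partial X$ is $\mu$.

No compact subsurface of $P$ is bounded by $K^*$ alone, since $\mu$ is not null-homologous in $X$. So $K^*$ is either non-separating in $P$, or has a non-compact surface on each side. In both cases, the coordinate $\theta$ on an annular neighborhood $A$ of $K^*$ extends to a map $\theta:P\to\mathbb R/\mathbb Z$.

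Given a slope $r\ne\mu$, foliate $(A\times I)\setminus N(K^*)$ by the model with boundary slope $r$. Foliate $(P\setminus A)\times I$ by $dv=q\,d\theta$, with the same $q$. These agree along $\partial A\times I$ after reparametrizing the fibers. Together with $\Lambda$ they form a foliation of $X$ meeting $\partial X$ in parallel curves of slope $r$.

The added leaves spiral, so they are non-compact. A compact leaf of $\Lambda$ would be closed. It would bound a compact foliated submanifold $W\subset X$, because $X\subset S^3$. A transverse vector field shows that $\chi(W)=0$, so the leaf would be a torus, contradicting (3). Every leaf is therefore non-compact, and the foliation is taut. Since $\Lambda$ does not depend on $r$, it is persistently foliar. ∎

**Proof of the Theorem:** Propositions 1 and 2 give the first statement of (a), with $m$ arbitrary if $s=\sigma$. Every $K_j$ has genus at most $g(F)$. By $(*)$, the inequality can be strict only when $\lambda_j=s$. This gives the second statement.

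For (b) it suffices to show that $s=\sigma$. The argument is that of [Ga4] and [ST]. If $s\ne\sigma$, then the filling $M$ of $Y$ along $\sigma$ has a taut foliation with $F$ as a leaf. So $M$ is irreducible and $F$ is norm minimizing in it.

Let $\widehat D\subset M$ be the annulus coming from the original crossing disk. Cutting $M$ along $\widehat D$ gives the exterior of $L$, and the two copies of $\widehat D$ become meridional annuli on its two boundary tori. A splitting sphere for $L$ would thus be non-separating in $M$. So $L$ is not split.

A Seifert surface realizing $\chi(L)$ then has no disk components. It glues up across $\widehat D$ to a surface in $M$ of norm $1-\chi(L)$. Its class differs from $[F]$ by a multiple of $[\widehat D]$, which has norm zero. Hence $1-\chi(L)\ge-\chi(F)\ge-\chi(K)$. So $\chi(L)\le\chi(K)+1$, and neither hypothesis of (b) holds. ∎

## §4 The tangles

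A *band sum* is a knot obtained by joining the two components of a split link with a band. The band is *trivial* if some splitting sphere meets it in a single arc. In that case the knot is the connected sum of the two components.

**Corollary 1.** *The exterior of a band sum with a non-trivial band contains a persistently foliar lamination. In particular, this holds for every non-trivial ribbon knot of fusion number one.*

**Proof:** The circle $c$ around the band is a crossing circle whose resolution is split. By part (b) of the Theorem, we need only show that $c$ is not nugatory.

Suppose $c$ bounds a disk missing the knot. By an innermost circle argument, after perhaps shrinking the crossing disk, the two disks together form an embedded sphere. Shorten the band into a small neighborhood of its arc in the crossing disk. The sphere then splits the link and meets the band in one arc, so the band is trivial.

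A ribbon knot of fusion number one is a band sum of two unknots. If the band is trivial, so is the knot. ∎

To obtain tangles that force persistence, we need a band that no completion of the tangle can trivialize. The determinant provides one.

**Corollary 2.** *Let $\mathcal T$ be a 2-string tangle obtained from the $0$-tangle and a split unknotted circle by joining the circle to one string with an arbitrary band. Suppose the denominator closure of $\mathcal T$ has determinant $d\ne1$. Then every knot obtained by tangle sum with $\mathcal T$ has a persistently foliar lamination in its exterior.*

**Proof:** Let $K$ be the numerator closure of $\mathcal T+\mathcal T'$. It is a band sum of an unknot with the numerator closure $J$ of $\mathcal T'$. If the band were trivial, we would have $K=J$.

The numerator closure of $\mathcal T$ is a two-component ribbon link, so its determinant is zero. Conway's formula for the determinant of a tangle sum [Co] then gives $\det K=d\cdot\det J$. Since $\det J$ is odd, $K\ne J$, and Corollary 1 applies. ∎

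For example, take $\mathcal T=p/q+(-p/q)$ with $q\ge3$ odd. Draw the rational tangle $p/q$ from left to right as a cup, a 4-braid, and a cap. Draw $-p/q$ as its reflection. A band move on the adjacent cap and cup in the middle lets the two braids cancel, leaving two parallel strings and a split circle. The denominator closure has determinant $q^2$, so Corollary 2 applies.

The case $1/3$ is Brittenham's tangle, and persistent laminations for the other tangles in this example were found by Wu [Wu]. In Corollary 2, however, the band may be knotted and may wind through the strings and the circle in any way, provided that $d\neq1$.

## §5 Concluding remarks

Some exceptions in part (a) of the Theorem are unavoidable. The twist knots form a family in which the unknot and the trefoil are consecutive, and both have lens space surgeries. We have not determined whether three exceptions can be reduced to two. Baker and Motegi expect two in the corresponding statement about L-space knots [BM2].

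The restriction to two oppositely oriented strands is also necessary. Twisting two parallel strands can give all the $(2,2n+1)$-torus knots. Twisting four strands with linking number zero can give the $(2,1)$-cables of all twist knots, which have reducible surgeries when the companion is non-trivial.

When the genus drops at some member of the family, [ST, Proposition 3.1] exhibits the twisting as a plumbing. In that case part (a) is essentially a consequence of [DR2]. The new content of (a) lies in the families of constant genus, where no plumbing is given. There our proof finds $m$ from a hierarchy, and gives no direct way to read it from a diagram.

The laminations of [Br1] and [Wu, Theorem 8.5] lie inside the tangle and do not depend on how it is completed. Ours depend on the whole knot. The tangles of Corollary 2 are therefore persistently laminar in the second of the two senses discussed in [Br1, §6], and we do not know which of them are so in the first.

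Finally, Corollary 1 says nothing about trivial bands, since their crossing circles are nugatory. The conjecture of [DR1] predicts that every connected sum of two non-trivial knots is persistently foliar. That is now the only case of the conjecture left for band sums of non-trivial knots, and our argument does not reach it.
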